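# A SHORT PROOF OF THE EFFROS–HAHN THEOREM FOR REGULAR INCLUSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subseteq B$ be a regular inclusion of algebras, with $A$ abelian and spanned by idempotents. Dokuchaev, Exel and Pinedo have shown that every ideal of $B$ is an intersection of ideals induced from isotropy algebras, and that every primitive ideal is a single induced ideal. We give a short, self-contained proof under the same hypotheses. It rests on one identity involving commuting idempotents, and it uses neither orbits, nor freeness of the inducing bimodule, nor disintegration of modules. The same identity yields their theorem on induced irreducible modules.

## 1. Introduction

Modules over the algebra of an ample groupoid, as defined in [11] and [3], may be manufactured by induction from isotropy groups. It is natural to ask how much of the ideal structure can be seen in this way. This is the algebraic form of a question raised by Effros and Hahn [7] for transformation group C\*-algebras.

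Dokuchaev and Exel [5] showed that every ideal of a partial crossed product $L_c(X)\rtimes G$ is an intersection of induced ideals, and Demeneghi [4] extended this to Steinberg algebras. Steinberg [13] found a much shorter argument, and added that a primitive ideal is induced from a single point. His method was carried over to coefficients in a sheaf in [1]. Dokuchaev, Exel and Pinedo [6] then dispensed with the groupoid. Using the isotropy algebras of Exel and Pitts [8], they proved the following [6: Theorem 12.14].

**Theorem.** *Let $A\subseteq B$ be a regular inclusion, with $A$ abelian and spanned by idempotents. Then every ideal of $B$ is an intersection of annihilators of modules induced from isotropy algebras, and every primitive ideal of $B$ is the annihilator of one such module.*

One cannot in general take the inducing module to be irreducible, as recent examples of Otero Sánchez show [10: Theorem 4.2].

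The proof in [6] attaches a partial homeomorphism to each normalizer and an isotropy module to each pair of points. It decomposes the inducing bimodule along an orbit, shows it to be free, and then analyzes the germs of a module, one point of the orbit at a time. The shortest earlier argument known to us, that of [13], deals with untwisted groupoids. It too computes in coordinates along an orbit, and it relies on the Disintegration Theorem of [12].

Our purpose is to show that none of this is needed. Let $e$ be the characteristic function of a small neighborhood of a point $x$. All that the isotropy algebra at $x$ retains of an element $b\in B$ is the corner $ebe$, and the problem is to recover $eb$ from corners. If $b$ is a linear combination of normalizers $n_1,\dots,n_k$, then a three-line computation gives
$$
eb=\sum_{i=1}^k (e\,bn_i^*\,e)\,h_i
$$
for suitable $h_i\in B$. The finitely many elements $bn_i^*$ do not depend on $e$, so $e$ may be chosen after them. This observation takes the place of the orbit decomposition.

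We have not seen this identity used for the purpose before, but the remaining ingredients have precedents. Inducing from the image of an ideal in the isotropy algebra goes back to [5] and [4]; Christensen and Neshveyev [2] study these images for C\*-algebras under the name *isotropy fibers*. Passing to small corners is the algebraic version of limit formulas in [2] and [8]. The definitions are those of [6], and the auxiliary facts (3.1), (3.3), (4.4) and (5.1) all have counterparts there. The last step in the treatment of primitive ideals is the one in [13: Theorem 7].

The identity is proved in section (2). Sections (3) and (4) construct the isotropy algebra and the induced modules, and section (5) completes the proof of the Theorem. No result of [6] is assumed. The last two sections are supplements: section (6) derives the main results of [6] on modules, and section (7) translates everything to twisted Steinberg algebras.

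## 2. Regular inclusions

We begin with the setting, which is that of [6: 5.6].

**2.1. Standing Hypotheses.** *We fix a field $\mathbf K$, an associative $\mathbf K$-algebra $B$, and a subalgebra $A\subseteq B$, such that:*

(a) *$A=L_c(X)$ is the algebra of locally constant, compactly supported, $\mathbf K$-valued functions on a totally disconnected, locally compact Hausdorff space $X$;*

(b) *for every $b\in B$ there are $u,v\in A$ with $ub=b=bv$;*

(c) *$B$ is linearly spanned by normalizers, a normalizer being an element $n\in B$ for which there is $n^*\in B$ with*
$$
nn^*n=n,\qquad n^*nn^*=n^*,\qquad nAn^*\subseteq A,\qquad n^*An\subseteq A .
$$

As in [6], condition (a) is the concrete form of the requirement that $A$ be abelian and spanned by idempotents, since such an algebra is isomorphic to $L_c(X)$, with $X$ its spectrum [9].

Ideals are two-sided, and a product of subspaces means the linear span of the products. A left $B$-module $V$ is *unital* if $BV=V$. It is *irreducible* if it is unital and has exactly two submodules. A *primitive* ideal is the annihilator of an irreducible module. Expressions such as $b(1-a)$ abbreviate $b-ba$.

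Let $\mathcal P$ be the set of idempotents of $A$, that is, the characteristic functions of compact open sets, ordered by inclusion. By (b), every $b\in B$ satisfies $ub=b=bu$ for all large enough $u\in\mathcal P$. Hence every vector $v$ in a unital module satisfies $uv=v$ for some $u\in\mathcal P$.

If $n$ is a normalizer and $un=n=nu$, then $n^*n=n^*un$ and $nn^*=nun^*$ lie in $A$. They therefore commute with every $e\in\mathcal P$, which gives
$$
en=n(n^*en)\qquad\text{and}\qquad ne=(nen^*)n. \tag{2.2}
$$
It follows that $n^*en$ and $nen^*$ are idempotent, so they belong to $\mathcal P$.

Here is the identity on which the paper is based.

**2.3. Lemma.** *Given normalizers $n_1,\dots,n_k$ and $e\in\mathcal P$, there are $g_i,h_i\in B$ such that every $b$ in the linear span of the $n_j$ satisfies*
$$
eb=\sum_{i=1}^k (ebn_i^*e)\,h_i\qquad\text{and}\qquad be=\sum_{i=1}^k g_i\,(en_i^*be).
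$$

*Proof.* Put $f_i=n_i^*en_i\in A$. By (2.2) we have $en_j(1-f_j)=0$ for every $j$. Since the $f_i$ commute,
$$
eb\,(1-f_1)\cdots(1-f_k)=0 .
$$
Now $1-\prod_i(1-f_i)=\sum_i f_i\prod_{j<i}(1-f_j)$, so the first formula holds with $h_i=n_i\prod_{j<i}(1-f_j)$.

Symmetrically, the elements $f_i'=n_ien_i^*$ satisfy $(1-f_j')n_je=0$, and the second formula holds with $g_i=\prod_{j<i}(1-f_j')\,n_i$. $\square$

## 3. The isotropy algebra

▶ Throughout this section and the next we fix $x\in X$, and put
$$
J=J_x=\{a\in A: a(x)=0\},\qquad L=JB+BJ,\qquad \mathcal P_x=\{e\in\mathcal P: e(x)=1\}.
$$

We say that a statement holds *for small $e$* if there is $e_0\in\mathcal P_x$ such that it holds for all $e\in\mathcal P_x$ with $e\le e_0$. Since $\mathcal P_x$ is closed under products, finitely many such statements may be assumed to hold at once.

**3.1. Lemma.** *Let $v$ be a vector in a unital left $B$-module $V$, and let $b\in B$.*

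(i) *$v-ev\in Jv$ for all $e\in\mathcal P_x$, and $v\in JV$ if and only if $ev=0$ for small $e$.*

(ii) *$b-be\in bJ$ for all $e\in\mathcal P_x$, and $b\in BJ$ if and only if $be=0$ for small $e$.*

(iii) *$b-ebe\in L$ for all $e\in\mathcal P_x$, and $b\in L$ if and only if $ebe=0$ for small $e$.*

*Proof.* If $uv=v$ with $u\in\mathcal P$, then $v-ev=(u-eu)v\in Jv$. Similarly $b-be\in bJ$, and hence $b-ebe=(b-eb)+e(b-be)\in L$. This also gives the three "if" parts. The "only if" parts hold because each $a\in J$ vanishes near $x$, so that $ea=0$ for small $e$. $\square$

**3.2. Definition.** Let
$$
C=\{c\in B: cJ\subseteq JB,\ Jc\subseteq BJ\}\qquad\text{and}\qquad H=JBJ .
$$
The *isotropy algebra* at $x$ is $B(x)=C/H$.

It is immediate that $C$ is a subalgebra containing $A$, that $H$ is an ideal of $C$, and that $CL+LC\subseteq L$.

**3.3. Lemma.** (i) *For every $b\in B$, one has $ebe\in C$ for small $e$.*

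(ii) *$C\cap L=H$.*

*Proof.* (i) We may assume that $b$ is a normalizer $n$. If $n\in L$, then $ene=0$ for small $e$. So it suffices to show that $n\notin L$ implies $n\in C$.

Given $a\in J$, choose $e\in\mathcal P_x$ with $ea=0$. The idempotent $nen^*$ is not in $J$, since otherwise (2.2) would give
$$
n=(n-ne)+(nen^*)n\in L .
$$
So $nen^*\in\mathcal P_x$. As $(nen^*)na=nea=0$, we get $na\in JB$ from (3.1.i). Symmetrically $an\in BJ$, and thus $n\in C$.

(ii) Clearly $H\subseteq C\cap L$. Given $c\in C\cap L$, choose $e\in\mathcal P_x$ with $ece=0$, and $u\ge e$ in $\mathcal P$ with $uc=c=cu$. Then $p=u-e$ is an idempotent in $J$, and
$$
c=pc+ecp=p(pc)+e(cp)p\in J(BJ)+e(JB)J\subseteq H. \qquad\square
$$

By (3.1.iii) and (3.3.i) we have $B=C+L$. Together with (3.3.ii), this justifies the next definition.

**3.4. Definition.** The *isotropy projection* $E=E_x:B\to B(x)$ is the linear map which vanishes on $L$ and extends the quotient map $C\to B(x)$.

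Thus $E$ is onto, with kernel $L$. Since $CL+LC\subseteq L$, we have
$$
E(cb)=E(c)E(b)\qquad\text{and}\qquad E(bc)=E(b)E(c),\qquad \forall\, c\in C,\ b\in B. \tag{3.5}
$$
For $e\in\mathcal P_x$, (3.1) gives $E(eb)=E(b)=E(be)$, so $E(e)$ is a unit for $B(x)$.

## 4. Induction

Because $BJC\subseteq BJ$ and $BH\subseteq BJ$, the quotient $M_x=B/BJ$ is a $B$-$B(x)$-bimodule.

**4.1. Definition.** The module *induced* by a unital left $B(x)$-module $W$ is
$$
\operatorname{Ind}_x(W)=M_x\otimes_{B(x)}W .
$$
The ideal *induced* by an ideal $K\trianglelefteq B(x)$ is
$$
\operatorname{Ind}_x(K)=\{b\in B: E(gbh)\in K,\ \forall\, g,h\in B\}.
$$

We shorten $(b+BJ)\otimes w$ to $b\otimes w$, so that
$$
bc\otimes w=b\otimes E(c)w\qquad\text{and}\qquad be\otimes w=b\otimes w,\qquad\forall\, c\in C,\ e\in\mathcal P_x. \tag{4.2}
$$
Consider the linear maps
$$
\iota: w\in W\mapsto e\otimes w\in\operatorname{Ind}_x(W),\qquad\qquad \varphi: b\otimes w\in \operatorname{Ind}_x(W)\mapsto E(b)w\in W .
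$$
The first does not depend on $e\in\mathcal P_x$, since two choices differ by an element of $J\subseteq BJ$. The second is well defined by (3.5). Notice that $b\,\iota(w)=b\otimes w$, and that $\varphi\circ\iota$ is the identity.

The second formula in (2.3) lets us rebuild a vector $\xi$ from $\varphi(B\xi)$.

**4.3. Lemma.** *For every $\xi\in\operatorname{Ind}_x(W)$, one has that*

(i) *$e\xi=\iota(\varphi(\xi))$ for small $e$;*

(ii) *$\xi\in B\,\iota(\varphi(B\xi))$. In particular, if $\varphi(B\xi)=\{0\}$, then $\xi=0$.*

*Proof.* (i) We may take $\xi=b\otimes w$. For small $e$ we have $ebe\in C$, so by (4.2),
$$
e\xi=e(ebe)\otimes w=e\otimes E(ebe)w=\iota\big(E(b)w\big).
$$

(ii) Write $\xi=\sum_j n_j\otimes w_j$, where the $n_j$ are normalizers. Choose $e$ so small that (i) holds for each of the vectors $n_i^*\xi$. By (4.2) and (2.3),
$$
\xi=\sum_j n_je\otimes w_j=\sum_{i,j}g_ien_i^*n_je\otimes w_j=\sum_i g_i\,e\,n_i^*\xi=\sum_i g_i\,\iota\big(\varphi(n_i^*\xi)\big).\qquad\square
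$$

The two notions in (4.1) can now be compared.

**4.4. Proposition.** *For every unital left $B(x)$-module $W$,*
$$
\operatorname{Ann}_B\big(\operatorname{Ind}_x(W)\big)=\operatorname{Ind}_x\big(\operatorname{Ann}_{B(x)}(W)\big).
$$
*In particular, $\operatorname{Ind}_x(K)$ is the annihilator of $\operatorname{Ind}_x(B(x)/K)$, for every ideal $K\trianglelefteq B(x)$.*

*Proof.* By (4.3.ii), the vector $b(h\otimes w)$ vanishes if and only if $\varphi(gbh\otimes w)=E(gbh)w$ vanishes for all $g\in B$. Letting $h$ and $w$ vary gives the formula. The last assertion follows because $B(x)$ has a unit. $\square$

## 5. The Effros–Hahn theorem

We now let $x$ vary. Topology enters through the following standard compactness argument.

**5.1. Lemma.** *If $V$ is a unital left $B$-module, then $\bigcap_{x\in X}J_xV=\{0\}$.*

*Proof.* Let $v$ be in the intersection, and pick $u\in\mathcal P$ with $uv=v$. By (3.1.i) and the compactness of the support of $u$, there are $e_1,\dots,e_k\in\mathcal P$ which annihilate $v$ and whose supports cover that of $u$. Then $v=u(1-e_1)\cdots(1-e_k)v=0$. $\square$

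If $I$ is an ideal of $B$, then $E_x(I)$ is an ideal of $B(x)$ by (3.5). We write
$$
I^x=\operatorname{Ind}_x\big(E_x(I)\big).
$$
The first formula in (2.3) shows that $I^x$ is not much bigger than $I$.

**5.2. Proposition.** *For every ideal $I\trianglelefteq B$ and every $x\in X$, one has $I\subseteq I^x\subseteq I+J_xB$.*

*Proof.* The first inclusion is obvious. Let $b\in I^x$ be a linear combination of the normalizers $n_1,\dots,n_k$. Since $b\in Bb$, we have $E_x(bn_i^*)\in E_x(I)$, which is to say that $bn_i^*\in I+L$. By (3.1.iii), for small $e$ all of the elements $ebn_i^*e$ lie in $I$. Then $eb\in I$ by (2.3), while $b-eb\in J_xB$ by (3.1.i). $\square$

We have arrived at the main result.

**5.3. Theorem.** *Assume (2.1), and let $I$ be an ideal of $B$. Then each $I^x$ is an induced ideal, namely the annihilator of $\operatorname{Ind}_x\big(B(x)/E_x(I)\big)$, and:*

(i) *$I=\bigcap_{x\in X}I^x$.*

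(ii) *If $I$ is the annihilator of an irreducible module $V$, then there is $x\in X$ with $J_xV\ne V$, and $I=I^x$ for every such $x$.*

*Proof.* The opening assertion is (4.4). If $V$ is any unital module with annihilator $I$, then (5.2) gives
$$
I\subseteq I^x\qquad\text{and}\qquad I^xV\subseteq J_xV,\qquad\forall\, x\in X.
$$

(i) Take $V=B/I$, whose annihilator is $I$ by (2.1.b). An element lying in every $I^x$ maps $V$ into $\bigcap_x J_xV=\{0\}$, so it belongs to $I$.

(ii) By (5.1) there is $x$ with $J_xV\neq V$. For any such $x$, the submodule $I^xV$ is proper, hence zero. So $I^x\subseteq I$. $\square$

**5.4. Remark.** The inducing modules used in [6] are the spaces of germs $V/J_xV$ and their quotients. These can be handled in the same way. Let $V$ be a unital $B$-module and let $U$ be a $C$-submodule containing $J_xV$. Then $V/U$ is a unital $B(x)$-module, on which $E(b)$ acts as $ebe$ for small $e$. We claim that
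$$
b\in\operatorname{Ann}_B\big(\operatorname{Ind}_x(V/U)\big)\iff BbV\subseteq U,
$$
which is [6: Theorem 12.10]. The implication "$\Leftarrow$" is clear from (4.4). Conversely, with the $n_i$ as in the proof of (5.2), we get $ebn_i^*eV\subseteq U$ for small $e$. So $ebV\subseteq U$ by (2.3), and $bV\subseteq U$ by (3.1.i). The same applies to $gb$ for every $g\in B$, because the annihilator is an ideal.

## 6. Irreducible modules

The results of [6] on restriction and induction of modules also follow from (4.3). We again fix $x\in X$.

**6.1. Definition.** The *restriction* of a unital left $B$-module $V$ is
$$
\operatorname{Res}_x(V)=\{v\in V: Jv=\{0\}\}.
$$

By (3.1.i), a vector in $\operatorname{Res}_x(V)$ is fixed by every $e\in\mathcal P_x$. Conversely, if $ev=v$ for small $e$, then $Jv=\{0\}$. Since $JC\subseteq BJ$, the space $\operatorname{Res}_x(V)$ is invariant under $C$, and it is annihilated by $H$. It is therefore a unital left $B(x)$-module.

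The following contains [6: 8.4, 9.3 and 10.1].

**6.2. Proposition.** *Let $W$ be a unital left $B(x)$-module and let $V$ be a unital left $B$-module.*

(i) *$\iota$ is an isomorphism of $B(x)$-modules from $W$ onto $\operatorname{Res}_x(\operatorname{Ind}_x(W))$.*

(ii) *The maps $W'\mapsto B\,\iota(W')$ and $Z\mapsto\varphi(Z)$ are mutually inverse isomorphisms between the lattices of submodules of $W$ and of $\operatorname{Ind}_x(W)$. Moreover $B\,\iota(W')\simeq\operatorname{Ind}_x(W')$.*

(iii) *The $B$-linear map $\rho:\operatorname{Ind}_x(\operatorname{Res}_x(V))\to V$ given by $\rho(b\otimes v)=bv$ is injective.*

*Proof.* By (3.5) we have $\varphi(c\xi)=E(c)\varphi(\xi)$ for all $c\in C$.

(i) Clearly $J\iota(w)=\{0\}$. If $\xi$ lies in the restriction, then $\xi=e\xi=\iota(\varphi(\xi))$ by (4.3.i). So $\iota$ is a bijection onto the restriction, and its inverse $\varphi$ is $B(x)$-linear.

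(ii) If $Z$ is a submodule, then so is $\varphi(Z)$. We have $\iota(\varphi(Z))\subseteq Z$ by (4.3.i), and hence $Z=B\,\iota(\varphi(Z))$ by (4.3.ii). In the other direction, $\varphi(B\,\iota(W'))=E(B)W'=W'$. Both maps preserve inclusions.

The natural map $\operatorname{Ind}_x(W')\to\operatorname{Ind}_x(W)$ has range $B\,\iota(W')$ and commutes with $\varphi$. Its kernel is thus a submodule on which $\varphi$ vanishes, so it is zero by (4.3.ii).

(iii) The map is well defined because $Jv=\{0\}$ and $E(c)v=cv$ for $v\in\operatorname{Res}_x(V)$ and $c\in C$. Also $\rho(\iota(v))=v$. If $Z=\ker(\rho)$, then $\varphi(Z)=\rho\big(\iota(\varphi(Z))\big)\subseteq\rho(Z)=\{0\}$, so $Z=\{0\}$ by (ii). $\square$

In particular, $\operatorname{Ind}_x(W)$ is irreducible, or indecomposable, exactly when $W$ is. We also obtain [6: Corollary 10.2].

**6.3. Theorem.** *Let $V$ be an irreducible left $B$-module. If $\operatorname{Res}_x(V)\neq\{0\}$, then $\operatorname{Res}_x(V)$ is irreducible and $V\simeq\operatorname{Ind}_x(\operatorname{Res}_x(V))$. Such a point $x$ exists whenever $V$ is finite dimensional.*

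*Proof.* The map $\rho$ is injective with nonzero range, so it is an isomorphism. Then $\operatorname{Res}_x(V)$ is irreducible by (6.2.ii).

If $V$ is finite dimensional, use (5.1) to choose $x$ with $J_xV\ne V$, and choose $f\in\mathcal P_x$ with $\dim(fV)$ minimal. By (3.1.i), $fV\neq\{0\}$. For $e\le f$ in $\mathcal P_x$ we have $eV\subseteq fV$, hence $eV=fV$, so $e$ fixes every vector of $fV$. Thus $fV\subseteq\operatorname{Res}_x(V)$. $\square$

## 7. Applications to twisted Steinberg algebras

▶ Let $G$ be an ample groupoid, not necessarily Hausdorff, with unit space $X$, range map $r$ and source map $s$. Let $\Lambda$ be a line bundle over $G$, in the sense of [6: Definition 2.4].

Thus $\Lambda\to G$ is a local homeomorphism whose fibers are one-dimensional $\mathbf K$-vector spaces. Its zero section is closed and its linear operations are continuous. It carries a continuous associative multiplication, which is bilinear and nonzero on each composable pair of fibers.

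The twisted Steinberg algebra $B$ is spanned by the sections $\tilde\xi$, where $\xi$ is a continuous section over a compact open bisection and the tilde denotes extension by zero. The product is convolution. The subalgebra $A=L_c(X)$ acts by
$$
(ab)(\gamma)=a(r(\gamma))\,b(\gamma),\qquad (ba)(\gamma)=b(\gamma)\,a(s(\gamma)).
$$
The pair $(A,B)$ satisfies (2.1), the $\tilde\xi$ being normalizers; this verification is [6: Proposition 13.2]. It remains to recognize our induction as the usual one, which is the content of [6: Theorem 13.6]. With (3.1) this can be done briefly. Write $G_x=s^{-1}(x)$, and let $G(x)$ be the isotropy group at $x$.

**7.1. Proposition.** *Restriction of sections identifies $B(x)$ with the twisted group algebra of $G(x)$, and $M_x$ with the bimodule of finitely supported sections over $G_x$.*

*Proof.* Every point of $\Lambda$ lies on a continuous section over a compact open bisection, and a bisection meets $G_x$ at most once. So restriction maps $B$ onto the finitely supported sections over $G_x$, and over $G(x)$. These two maps vanish on $BJ$ and on $L$, respectively. We show that their kernels are no bigger.

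Suppose that $b=\sum_i\tilde\xi_i$ vanishes on $G_x$, and let $U_i$ be the domain of $\xi_i$. If $U_i$ misses $G_x$, then $\tilde\xi_ie=0$ for small $e$, because $s(U_i)$ is closed. Group the other indices according to the point $\gamma$ at which $U_i$ meets $G_x$.

Within one group, $\sum\xi_i$ is a continuous section over $\bigcap U_i$ vanishing at $\gamma$. Since $\Lambda\to G$ is a local homeomorphism, it vanishes on an open neighborhood $U\subseteq\bigcap U_i$ of $\gamma$. If $e$ is supported in $s(U)$, then the $\tilde\xi_ie$ in this group are supported in $U$, so they add up to zero. Hence $be=0$ for small $e$, and $b\in BJ$.

Suppose next that $b$ vanishes on $G(x)$. It is nonzero at only finitely many points of $G_x$, none of which has range $x$. So $eb$ vanishes on $G_x$ for small $e$, and $b=(b-eb)+eb\in JB+BJ$.

Finally, every $c\in C$ vanishes on $G_x\setminus G(x)$, because $Jc\subseteq BJ$. Therefore
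$$
(bc)(\gamma)=\sum_{\beta\in G(x)}b(\gamma\beta^{-1})\,c(\beta),\qquad\forall\, b\in B,\ \gamma\in G_x .
$$
So the identifications respect the product of $B(x)$ and its right action on $M_x$. They clearly respect the left action of $B$. $\square$

Combining this with (5.3) gives [6: Theorem 13.9].

**7.2. Corollary.** *Every ideal of a twisted Steinberg algebra is an intersection of annihilators of modules induced from the twisted group algebras of its isotropy groups. Every primitive ideal is the annihilator of a single such module.*

We close by noting that sections (2)–(5) use the fact that $\mathbf K$ is a field only to know that $n^*en$ and $nen^*$ are characteristic functions. In an untwisted Steinberg algebra over a commutative unital ring, this is true when $e$ is a characteristic function and $n=1_U$ for a compact open bisection $U$. Such normalizers span the algebra. Taking $\mathcal P$ to be the set of characteristic functions, the same proofs therefore give the descriptions of ideals and of primitive ideals in [13: Theorems 5 and 7], without the Disintegration Theorem.
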